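\documentclass[peerreview]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\kb}[1]{|#1\rangle\langle#1|}
\newcommand{\ch}{\mathcal{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RCl}{\mathbb{R}^{\mathrm{ea}}_{\mathrm{Cl}}}
\newcommand{\RQ}{\mathbb{R}^{\mathrm{ea}}_{\mathrm{Q}}}
\newcommand{\Rmax}{R_{\max}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Entanglement-Assisted Masking of an\\ Arbitrary Quantum Channel State}
\author{Claude}
\date{Autonomous unpublished manuscript}

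\begin{document}
\maketitle

\begin{abstract}
A sender with side information on the state of a quantum channel wishes to communicate, with entanglement assistance, while limiting what the receiver learns about a system correlated with that state. Pereg, Deppe, and Boche gave a single-letter formula for the rate-leakage region when the state systems are maximally correlated, and left the general case open. We show that the region of every state is the regularization of their formula, and we determine the pure states for which regularization is never needed: either the side information is classical, or the masked system is uncorrelated with the channel. For every other pure state, the formula fails for some channel driven by finitely many copies of the state. It can fail by an arbitrarily large factor at zero leakage, and at every finite level of regularization. Finally, even for maximally correlated states, the auxiliary system admits no dimension bound and the capacity is uncomputable.
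\end{abstract}

\section{Introduction}

A transmitter that knows the state of a channel can use this knowledge to raise the communication rate \cite{GP}, but in doing so may reveal the state to the receiver. Merhav and Shamai \cite{MS} determined the tradeoff between rate and leakage for classical channels. Related classical models are treated in \cite{KSV,LB}.

Pereg, Deppe, and Boche \cite{PDB} introduced the quantum version of the problem. It has three state systems: $E$ enters the channel, $E_0$ is the channel side information (CSI) of the sender Alice, and $C$ is to be masked from the receiver Bob. They proved a single-letter inner bound on the entanglement-assisted masking region, and showed that it is tight when the three systems are maximally correlated. They left open the region for a general state, and the question of bounding the dimension of the auxiliary system in their formula. Their later work \cite{PDB2} treats unassisted communication, where Alice measures her CSI and the outcome is masked along with $C$. To our knowledge, both questions have remained open.

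The dimension question is already present in Dupuis' capacity formula without masking \cite{Dupuis}. It was recently raised again by Yao and Jafar \cite{YJ}, who showed that entanglement increases the capacity of some classical channels with causal CSI. Leditzky \emph{et al.} \cite{LALS} used nonlocal games to obtain unbounded entanglement requirements and undecidability for multiple access channels. For point-to-point channels, Bhattacharyya, Mehta, and Zhao \cite{BMZ} proved that a restricted one-shot zero-error capacity is uncomputable.

In this paper, we answer both questions of \cite{PDB}. We first show that the masking region of an arbitrary state is the regularization of the inner bound, and that both ends of the tradeoff curve are always single-letter. Our main result is an exact criterion for pure states. The single-letter formula holds for all channels driven by copies of $|\phi_{EE_0C}\rangle$ if and only if $\phi_{EC}$ is a product state or $\phi_{EE_0}$ is classical on $E_0$. We then give classical channels that carry one bit per use with no leakage, although the formula gives an arbitrarily small rate. Lastly, we show that the entanglement-assisted capacity of a classical channel with a maximally correlated state cannot be approximated by any algorithm.

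The failure of the formula has a simple cause. A masking constraint can forbid a channel use from describing its own state to Bob, and still allow two channel uses to describe each other's states.

\section{Definitions and Related Work}

\subsection{Notation and Information Measures}
All systems are finite-dimensional, logarithms are in base $2$, and $h_2$ is the binary entropy function. We write $F^k=(F_1,\ldots,F_k)$ and $F_{i+1}^k=(F_{i+1},\ldots,F_k)$. For classical $X$, the optimal probability of guessing $X$ from $F$ is $P_g(X|F)$. We use the following standard facts freely. If $X$ is classical, then $H(X|F)\geq-\log P_g(X|F)\geq0$. If $F_1,\ldots,F_k$ are in a product state, then $\sum_iI(F_i;G)\leq I(F^k;G)$. The quantity $I(F;G)$ is convex on the states with a fixed marginal on $F$, and $I(F;G|G')\leq2H(F)$.

\subsection{Quantum Channel}
A state-dependent channel is a pair $(\ch_{EA'\to B},\varphi_{EE_0C})$, where $A'$ is Alice's input and $B$ is Bob's output. Both the channel and the state are memoryless. Fix a purification $|\phi_{EE_0E_1C}\rangle$ of $\varphi$, and let
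\begin{align}
S=(E,E_1,C)
\end{align}
be the part that Alice does not hold. If $\varphi$ is pure, then $S=(E,C)$. A \emph{classical channel} measures $E$ and $A'$ in fixed bases and has a classical output.

\subsection{Coding}
\begin{definition}[see \cite{PDB}]
A masking code of length $n$ consists of a message system $M$, a shared state $\Psi_{G_AG_B}$, an encoder $\mathcal F_{MG_AE_0^n\to A'^n}$, and a decoder $\mathcal D_{B^nG_B\to\hat M}$. Its rate is $\frac1n\log\dim M$. It has error $\eps$ and leakage $L$ if, for every message state $\rho_M$,
\begin{align}
\tfrac12\norm{\rho_M-\rho_{\hat M}}_1\leq\eps\,,\qquad \tfrac1nI(C^n;B^nG_B)\leq L\,.
\end{align}
For classical communication, the message states are the elements of a fixed basis. A pair $(R,L)$ with $R,L\geq0$ is achievable if, for all $\eps,\delta>0$ and large $n$, there is a code of rate at least $R$, error $\eps$, and leakage $L+\delta$. The closures of the sets of achievable pairs for classical and quantum messages are denoted by $\RCl$ and $\RQ$.
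\end{definition}

A \emph{$k$-letter input} is a state $\rho_{AS^kA'^k}$ with $\rho_{S^k}=\phi_S^{\otimes k}$, where the auxiliary system $A$ is arbitrary. With $B^k$ the output of $\ch^{\otimes k}$, define
\begin{align}
\sR(\rho)=I(A;B^k)-I(A;S^k)\,,\qquad \sL(\rho)=I(C^k;AB^k)\,,
\end{align}
and
\begin{align}
\cR_k=\mathrm{cl}\bigcup_{k\text{-letter inputs }\rho}\big\{(R,L):\ 0\leq kR\leq\sR(\rho),\ kL\geq\sL(\rho)\big\}\,.
\end{align}
Let $\Rmax$ be the supremum of $\sR(\rho)$ over one-letter inputs.

\subsection{Related Work}
Dupuis \cite{Dupuis} showed that $\Rmax$ is the entanglement-assisted classical capacity when there is no masking requirement. With masking, the following is known.

\begin{theorem}[see \cite{PDB}]\label{th:PDB}
For every state, $\cR_1\subseteq\RCl$. Equality holds if the state is maximally correlated, that is,
\begin{align}
\varphi_{EE_0C}=\sum_sq(s)\kb{s}_E\otimes\kb{s}_{E_0}\otimes\kb{s}_C\,.\label{eq:mc}
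\end{align}
\end{theorem}

\begin{remark}
The formula in \cite{PDB} is written with $EC$ in place of $S$, and a general mixed state is handled there by absorbing $E_1$ into $E$. For the state (\ref{eq:mc}), the system $E_1$ makes no difference. Indeed, we may discard $E_1$, or conversely measure $C$ and copy the outcome into $E_1$. Neither operation decreases $\sR$ or increases $\sL$.
\end{remark}

\section{Information Theoretic Tools}
We begin with the known results that we use.

\begin{lemma}\label{lem:known}
\begin{enumerate}[1)]
\item (Continuity \cite{Winter}.) If $\frac12\norm{\rho_{FG}-\sigma_{FG}}_1\leq\eps\leq1$, then the values of $H(F|G)$ in the two states differ by at most $2\eps\log\dim F+(1+\eps)h_2(\frac{\eps}{1+\eps})$.
\item (Uhlmann's theorem \cite{Uhlmann}.) Suppose that Alice holds the purifying system of $\sigma_F$, and $\norm{\tau_F-\sigma_F}_1\leq\eps$. For every extension $\tau_{FA'}$, she can locally produce a state within $2\sqrt\eps$ of $\tau_{FA'}$ in trace norm.
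\item (Convex splitting and position-based decoding \cite{ADJ,AJW,CG}.) Given $\rho_{AF}$, consider $F^n$ and $N_n$ copies of $A^n$. Let $\tau^j$ be the state in which copy $j$ and $F^n$ are in the state $\rho_{AF}^{\otimes n}$, and the other copies are independently in the state $\rho_A^{\otimes n}$. If $\liminf\frac1n\log N_n>I(A;F)$, then
\begin{align}
\Big\|\frac1{N_n}\sum_j\tau^j-(\rho_A^{\otimes n})^{\otimes N_n}\otimes\rho_F^{\otimes n}\Big\|_1\to0\,.\label{eq:split}
\end{align}
If $\limsup\frac1n\log N_n<I(A;F)$, then some measurement identifies $j$ from $\tau^j$ with vanishing maximal error.
\item (Markov states \cite{HJPW}.) If $I(X;F|C)_\sigma=0$, then $C$ decomposes as $\bigoplus_zC_z'\otimes C_z''$, with $\sigma_{XCF}=\bigoplus_zq(z)\,\sigma^z_{XC'_z}\otimes\sigma^z_{C''_zF}$.
\item (Leftover hashing \cite{Renner,KRS}.) Let $K\in\FF_2^\ell$ be classical, and let $\Theta\in\FF_2^\ell$ be uniform and independent of $KF$. Then $P_g(\Theta\cdot K|F\Theta)\leq\frac12+\frac12\sqrt{2P_g(K|F)}$.
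\end{enumerate}
\end{lemma}

When $A$ is classical, (\ref{eq:split}) is the covering lemma: the average of the conditional states of $F^n$ over a random codebook approaches $\rho_F^{\otimes n}$ in expected trace norm.

The next lemma is the usual single-letterization step for channels with CSI \cite{GP,Dupuis}.

\begin{lemma}\label{lem:chain}
\begin{enumerate}[1)]
\item Let $\rho$ be a $k$-letter input. Apply the channel to the first $i-1$ letters, and let $\rho^{(i)}$ be the one-letter input on $S_iA_i'$ whose auxiliary system is $(A,B^{i-1},S_{i+1}^k)$. Then
\begin{align}
\sum_{i=1}^k\sR(\rho^{(i)})\geq\sR(\rho)\,,\qquad\sL(\rho^{(i)})=I(C_i;AB^iS_{i+1}^k)\,.
\end{align}
\item For a mixture of one-letter inputs whose label is appended to $A$, the value of $\sR$ is at least the average value, and the value of $\sL$ equals the average value.
\end{enumerate}
\end{lemma}

Our counterexamples share one building block. Let $\GG=\FF_2^d$. Given $V=(V_1,\ldots,V_m)\in\GG^m$, $U\in\GG$, and a further variable $W$, the \emph{offset output} is
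\begin{align}
(J,\ W,\ U+V_J)\,,\label{eq:offset}
\end{align}
where $J$ is uniform on $\{1,\ldots,m\}$ and independent of everything else. Relative to a quantum system $A$, denote the entropy deficiencies by $\Delta(W)=\log|\mathcal W|-H(W|A)$ and $\Delta(W|V)=\log|\mathcal W|-H(W|AV)$, and likewise $\Delta(V)=md-H(V|A)$.

\begin{lemma}\label{lem:offset}
For every state of $AUVW$ that is classical on $UVW$,
\begin{align}
I(A;J,W,U+V_J)&\leq\Delta(W)+\frac{\Delta(V)+I(V;W|A)+d}{m}\label{eq:off1}\\
&\leq\Delta(W|V)+\frac{\Delta(V)+d}{m}\,.\label{eq:off2}
\end{align}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:tools}. By Lemma~\ref{lem:offset}, a single offset output conveys only about $d/m$ bits when the deficiencies are small. Two offset outputs can convey much more. Given $V'$, $V''$, and a symbol $\xi\in\GG$, the \emph{exchange scheme} draws a private uniform $U\in\GG$ and sets
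\begin{align}
(U',W')=(U,\ V'')\,,\qquad(U'',W'')=(U+\xi,\ V')\,.\label{eq:exchange}
\end{align}
The two offset outputs together determine $\xi$. On the other hand, suppose that $V'$ and $V''$ are independent. Since $U$ is uniform, the first offset output alone is independent of $V'$, and the second alone is independent of $V''$, for every $\xi$.

\section{Main Results}

\subsection{General Channel State}

\begin{theorem}\label{th:gen}
Let $(\ch,\varphi)$ be any state-dependent channel.
\begin{enumerate}[1)]
\item The entanglement-assisted masking regions are
\begin{align}
\RCl=\mathrm{cl}\bigcup_{k\geq1}\cR_k\,,\qquad\RQ=\{(Q,L):(2Q,L)\in\RCl\}\,.
\end{align}
\item Every $(R,L)\in\RCl$ has $R\leq\Rmax$. For $R=0$ and for $R=\Rmax$, we have $(R,L)\in\RCl$ if and only if $(R,L)\in\cR_1$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:gen}. By part 2, the least possible leakage and the least leakage at full capacity are single-letter for every state. By part 1, it suffices to discuss classical messages from here on.

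\subsection{States with a Single-Letter Region}

\begin{definition}
A state $\varphi_{EE_0C}$ is \emph{single-letter} if $\RCl=\cR_1$ for $(\ch,\varphi^{\otimes r})$, for every $r\geq1$ and every channel $\ch_{E^rA'\to B}$.
\end{definition}

Tensor powers of maximally correlated states are maximally correlated, so Theorem~\ref{th:PDB} says precisely that such states are single-letter. Consider the following two conditions.
\begin{enumerate}[(a)]
\item A measurement of $E_0$ in some orthonormal basis and some projective measurement of $C$ give the same outcome with probability one.
\item $\varphi_{EC}=\varphi_E\otimes\varphi_C$.
\end{enumerate}
For a pure state, uniqueness of purifications shows that (a) is equivalent to
\begin{align}
\phi_{E_0E}=\sum_xq(x)\kb{x}_{E_0}\otimes\phi_E^x\label{eq:cq}
\end{align}
for some orthonormal basis. This is the condition of zero discord on $E_0$ \cite{OZ,HV}.

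\begin{theorem}\label{th:dich}
\begin{enumerate}[1)]
\item Every state that satisfies (a), pure or mixed, is single-letter.
\item A pure state is single-letter if and only if it satisfies (a) or (b).
\item The same criterion holds for a classical state known to Alice with an arbitrary masked system,
\begin{align}
\varphi_{EE_0C}=\sum_sq(s)\kb{s}_E\otimes\kb{s}_{E_0}\otimes\varphi_C^s\,,\quad q(s)>0\,.\label{eq:perfect}
\end{align}
That is, (\ref{eq:perfect}) is single-letter if and only if the states $\varphi_C^s$ are mutually orthogonal or all equal.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:dich}. Part 1 contains Theorem~\ref{th:PDB}, and allows $E$ and $C$ to be entangled.

\subsection{Example: Perfect Masking of One Bit}\label{sec:example}
The gap can be large even at zero leakage. Fix integers $m,d\geq16$, and put $p=4/d$, $m_1=m^2$, and $m_2=m$. The channel state is $\Sigma=(T,V,C)$. The type $T$ equals $0,1,2$ with probabilities $1-2p,p,p$. Given $T=t\neq0$, the vector $V$ is uniform on $\GG^{m_t}$, and for $T=0$ it is empty. The masked bit $C$ is uniform and independent of $(T,V)$. Both $E$ and $E_0$ hold $\Sigma$. We may take either this classical state or the pure state $\sum_\sigma\sqrt{q(\sigma)}|\sigma\rangle_E|\sigma\rangle_{E_0}|c(\sigma)\rangle_C$.

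The input is $(U,W)\in\GG\times\GG^{m^2}$. Bob always receives $T$, and if $T=0$ he receives nothing else. If $T=t\neq0$, then $W$ is truncated to its first $m_{3-t}$ coordinates, and a fair coin known to Bob selects either the offset output (\ref{eq:offset}) or the \emph{test output}
\begin{align}
(\alpha,\ \beta,\ C+\alpha\cdot W+\beta\cdot V)\,.\label{eq:test}
\end{align}
Here the inner products are over $\FF_2$, the vector $\alpha$ is uniform among the nonzero vectors, and $\beta$ is zero if $t=1$ and uniform if $t=2$. Let $c_k=\max\{R:(R,0)\in\cR_k\}$.

\begin{theorem}\label{th:zero}
For the channel above, $(1,0)\in\RCl$. Every rate below $1$ is achieved without entanglement and with leakage exactly zero. On the other hand, for every $k\geq1$,
\begin{align}
c_k\leq\frac8m+\frac{4+64k(m^2+1)}{d}\qquad\text{and}\qquad c_k<c_{2k}\,.\label{eq:ck}
\end{align}
\end{theorem}

The proof is given in Appendix~\ref{app:zero}. For any given $k$, we can make $c_k$ arbitrarily small by taking $m$ and then $d$ large. Results of this kind are known for unassisted quantum and private capacities \cite{CEM,ES}. Here, in addition, one fixed channel has $\cR_k\neq\RCl$ for all $k$. Since the scheme is classical, the example also shows that the Merhav--Shamai formula does not extend to masking a function of the state.

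\subsection{Dimension of the Auxiliary System}
We return to maximally correlated states, where $\RCl=\cR_1$. The masking constraint is void for $L\geq2H(C)$, and the optimal rate is then $\Rmax$.

\begin{theorem}\label{th:RE}
Consider classical channels with a maximally correlated state, all probabilities being rational.
\begin{enumerate}[1)]
\item For every $\delta>0$, there is an algorithm that maps a Turing machine to such a channel, with $\Rmax=\frac12$ if the machine halts and $\Rmax\leq\delta$ otherwise.
\item There is such a channel with $\Rmax=\frac12$, for which every one-letter input with finite-dimensional $A$ has $\sR(\rho)<\frac12$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:RE}. For a fixed dimension of $A$, the maximum of $\sR$ can be approximated by searching a finite net. We thus obtain the following.

\begin{corollary}
No algorithm approximates the entanglement-assisted capacity of every such channel to within $\frac15$. In particular, no computable function of the channel bounds the dimension of $A$ that is needed for this precision.
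\end{corollary}

\section{Summary and Concluding Remarks}
The entanglement-assisted masking region of any channel state is the regularization of the formula in \cite{PDB}. For pure states, and for classical states known to Alice, Theorem~\ref{th:dich} determines when the regularization can be dropped. The obstruction is visible in Lemma~\ref{lem:chain}. The rate bound requires the auxiliary system to contain the future states $S_{i+1}^k$, while the leakage constraint controls only $C_{i+1}^k$. Under condition (a) the two are interchangeable. The exchange scheme shows that otherwise the difference can be exploited by an actual code.

Two refinements remain open. Our criterion does not classify all mixed states. Also, the channel that we construct for a given state uses many copies of it, and we do not determine the states for which the formula fails with a single copy.

\appendices

\section{Proof of Lemmas~\ref{lem:chain} and~\ref{lem:offset}}\label{app:tools}
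For Lemma~\ref{lem:chain}, let $e_i=H(AB^iS_{i+1}^k)$. Then $\sR(\rho^{(i)})=H(B_i)-H(S_i)+e_{i-1}-e_i$. Summing over $i$, and using $\sum_iH(B_i)\geq H(B^k)$ and $\sum_iH(S_i)=H(S^k)$, gives the inequality. The expression for $\sL(\rho^{(i)})$ is its definition. Part 2 follows from the chain rule, since the label is independent of $S$.

For Lemma~\ref{lem:offset}, we have for each $j$
\begin{align}
I(A;W,U+V_j)\leq\Delta(W)+d-H(U+V_j|AW)\,.
\end{align}
By subadditivity and then conditioning on $U$,
\begin{align}
\sum_jH(U+V_j|AW)\geq H(V|AWU)\geq H(V|AW)-d=md-\Delta(V)-I(V;W|A)-d\,.
\end{align}
Averaging over $j$ gives (\ref{eq:off1}). Then (\ref{eq:off2}) follows from $\Delta(W)+I(V;W|A)=\Delta(W|V)$. \qed

\section{Proof of Theorem~\ref{th:gen}}\label{app:gen}

\subsection{Achievability Proof}
The inner bound is due to \cite{PDB}. For completeness, we give a short proof using the code of Anshu, Jain, and Warsi \cite{AJW}. Let $\rho$ be a one-letter input. Rate zero is achieved with leakage $I(C;B)\leq\sL(\rho)$ by preparing $\rho_{SA'}^{\otimes n}$. For $0<R<\sR(\rho)$, choose $R'$ with $I(A;S)<R'<I(A;B)-R$.

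For each message $m\leq\lceil2^{nR}\rceil$ and each $j\leq\lceil2^{nR'}\rceil$, the parties share a purification of $\rho_A^{\otimes n}$. Bob holds the copies of $A^n$, which form $G_B$. Let $\tau^{m,j}$ be the state in which copy $(m,j)$ and $S^nA'^n$ are in the state $\rho^{\otimes n}$, and the other copies are independent. Let $\tau^m$ be its average over $j$. By (\ref{eq:split}), the marginal of $\tau^m$ on $G_BS^n$ is within $o(1)$ of the actual state of these systems, which Alice purifies. By Uhlmann's theorem, she can encode $m$ into a state within $o(1)$ of $\tau^m$. Position-based decoding recovers $m$ with vanishing error.

On input $\tau^m$, the state of $G_BB^nC^n$ is obtained from $\rho_{ABC}^{\otimes n}$ by a channel acting on $A^n$ alone. This channel puts $A^n$ in a random position and fills the other positions. By data processing and continuity, the actual code satisfies $I(C^n;B^nG_B)\leq n\sL(\rho)+o(n)$ for every $m$.

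Applying this to $\ch^{\otimes k}$ gives $\cR_k\subseteq\RCl$. Leftover letters receive a fixed input and add $O(1)$ to the leakage.

Quantum messages are sent at half the rate by teleportation. Given the outcome of the Bell measurement, Bob's half of the teleportation state is in a product with the systems of the classical code. Hence the leakage does not increase.

\subsection{Converse Proof}
Take a sequence of codes that achieves a pair with leakage $L$. In the classical case, let $M'$ be a copy of a uniform message, and put $D=\log\dim M$. In the quantum case, let $M'$ be maximally entangled with $M$, and put $D=2\log\dim M$. Error $\eps$ on all pure messages implies entanglement fidelity at least $1-2\eps$ \cite{HHH}. Thus, in both cases, continuity and data processing give
\begin{align}
D-o(n)\leq I(M';B^nG_B)\leq I(M';B^nG_BC^n)\leq D\,.
\end{align}
Let $\rho$ be the $n$-letter input with $A=(M',G_B)$. The systems $M'$, $G_B$, and $S^n$ are in a product state, so
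\begin{align}
\sR(\rho)&=I(A;B^n)\geq I(M';B^nG_B)\geq D-o(n)\,,\\
\sL(\rho)&=I(C^n;B^nG_B)+I(M';C^n|B^nG_B)\leq nL+o(n)\,.
\end{align}
The second estimate follows the unassisted converse in \cite{PDB}. This proves part 1.

\subsection{Endpoints}
Lemma~\ref{lem:chain} gives $\sR(\rho)\leq k\Rmax$ for every $k$-letter input, so $R\leq\Rmax$. Also, $\sum_iI(C_i;B_i)\leq\sL(\rho)$. Hence some letter, with a trivial auxiliary system, has rate $0$ and leakage at most $\sL(\rho)/k$. This settles the case $R=0$.

Now let $(\Rmax,L)\in\RCl$ with $\Rmax>0$, and let $0<\eta<1$. There is a $k$-letter input with $\sR(\rho)\geq k(\Rmax-\eta^2)$ and $\sL(\rho)\leq k(L+\eta)$. Order the letters uniformly at random, choose $i$ uniformly among the last $\lceil\eta k\rceil$ positions, and form $\rho^{(i)}$.

For each ordering, the numbers $\Rmax-\sR(\rho^{(i)})$, $1\leq i\leq k$, are nonnegative and sum to at most $k\eta^2$. Thus the expected rate is at least $\Rmax-\eta$.

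For the leakage, condition on $i$ and on the set $\mathcal T$ of the first $i$ letters. The $i$th letter is then uniform in $\mathcal T$. Since $k-i<\eta k$, the expected leakage is
\begin{align}
\frac1i\sum_{j\in\mathcal T}I(C_j;AB_{\mathcal T}S_{\mathcal T^c})
\leq\frac{I(C_{\mathcal T};AB_{\mathcal T})+2(k-i)H(S)}{i}
\leq\frac{L+\eta+2\eta H(S)}{1-\eta}\,.
\end{align}
Applying part 2 of Lemma~\ref{lem:chain} and letting $\eta\to0$ gives $(\Rmax,L)\in\cR_1$. \qed

\section{Proof of Theorem~\ref{th:dich}}\label{app:dich}

\subsection{Sufficiency}
Conditions (a) and (b), purity, and the form (\ref{eq:perfect}) are preserved by tensor powers, so we may take $r=1$.

Assume (a), with projectors $\Pi^x$ on $C$. Then $|\phi\rangle=\sum_x\sqrt{q(x)}|x\rangle_{E_0}|\phi^x\rangle_S$, where $\Pi^x|\phi^x\rangle=|\phi^x\rangle$. Given a $k$-letter input, measure $\{\Pi^x\}$ on each $C_i$ and forget the outcomes. This preserves $\phi_S^{\otimes k}$ and the state of $AB^k$, and it increases neither $I(A;S^k)$ nor $I(C^k;AB^k)$. Each $S_i$ is supported on the span of the vectors $|\phi^x\rangle$, so the resulting input has the form
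\begin{align}
\rho=\sum_{x^k}q(x^k)\,\phi^{x_1}\otimes\cdots\otimes\phi^{x_k}\otimes\rho^{x^k}_{AA'^k}\,.
\end{align}
In this state, $S_{i+1}^k$ can be recovered from $C_{i+1}^k$ by measuring and preparing. Therefore
\begin{align}
\sum_i\sL(\rho^{(i)})=\sum_iI(C_i;AB^iC_{i+1}^k)\leq\sum_iI(C_i;AB^k|C_{i+1}^k)=\sL(\rho)\,.
\end{align}
Lemma~\ref{lem:chain} gives $\cR_k\subseteq\cR_1$, and Theorem~\ref{th:gen} gives part 1.

Assume (b), for a state that is pure or of the form (\ref{eq:perfect}). We can choose the purification so that $\phi_S=\phi_{S'}\otimes\phi_{S''}$, with $E$ in $S'$ and $C$ in $S''$. Replacing a one-letter input by $\rho_{AS'A'}\otimes\phi_{S''}$ makes the leakage zero and does not decrease the rate. Hence $\cR_1=[0,\Rmax]\times[0,\infty)=\RCl$.

\subsection{Necessity: Choice of a Measurement}
From now on, the state is pure or of the form (\ref{eq:perfect}), and both (a) and (b) fail. The plan is to make Alice extract from her CSI a long string $V$ that she cannot control and that is nearly independent of $C$. We then apply the exchange scheme to such strings.

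Measurements of $E_0$ with outcome $X$ produce exactly the classical-quantum states $\sigma_{XS}$ with $\sigma_S=\phi_S$. The function $I(X;E)$ is convex in the measurement, and an extremal measurement has at most $(\dim E_0)^2$ nonzero elements. Thus its maximum over all finite measurements is attained on an alphabet $\mathcal X$ of that size. Among the maximizers on $\mathcal X$, choose $\sigma$ that minimizes $I(X;S)$, and put
\begin{align}
\kappa=I(X;S)_\sigma\,,\qquad\kappa'=I(X;C)_\sigma\,.
\end{align}

We claim that $\kappa>\kappa'$. The argument is related to the characterization of zero discord in \cite{Datta}. Suppose that $\kappa=\kappa'$, so that $I(X;EE_1|C)=0$. By Lemma~\ref{lem:known}, there is a projective measurement of $C$, with outcome $Z$, whose projectors commute with $\phi_S$ and for which $I(X;E|Z)=0$. By the Schmidt decomposition of $|\phi\rangle$, a projective measurement of $E_0$ has the same effect on $|\phi\rangle$. Let Alice perform it, followed by an informationally complete measurement with outcome $X'$. By maximality,
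\begin{align}
I(ZX';E)\leq I(X;E)\leq I(Z;E)\,.
\end{align}
Hence $I(X';E|Z)=0$, and $E$ and $E_0$ are in a product state given $Z$. The conditional states of $E_0$ have orthogonal supports, so for a pure state this gives (\ref{eq:cq}). For the state (\ref{eq:perfect}), it implies that $Z$ determines $s$. In both cases (a) holds, a contradiction.

Put $g=\kappa-\kappa'$ and $\zeta=g/100$. Fix an informationally complete measurement of $E$ with outcome $Y$, and let $p_{XY}$ be the distribution induced by $\sigma$. Any classical-quantum state $\bar\sigma_{XS}$ with marginal $\phi_S$ that induces $p_{XY}$ has $\bar\sigma_{XE}=\sigma_{XE}$, and hence $I(X;S)_{\bar\sigma}\geq\kappa$. By compactness, there is $\delta>0$ such that the distribution $\bar p_{XY}$ induced by any classical-quantum $\bar\sigma_{XS}$ with marginal $\phi_S$ satisfies
\begin{align}
\norm{\bar p_{XY}-p_{XY}}_1\leq2\delta\quad\Longrightarrow\quad I(X;S)_{\bar\sigma}\geq\kappa-\zeta\,.\label{eq:rigid}
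\end{align}
Fix $\eps=\min\{\delta/6,10^{-3}\}$. For large $r$, put
\begin{align}
m=20\,,\quad d=\lceil rg/m\rceil\,,\quad\ell=md\,,\quad\ell'=\lceil r(\kappa'+\zeta)\rceil\,.
\end{align}
Asymptotic notation below refers to $r\to\infty$.

\subsection{Necessity: Construction of the Channel}
\emph{Codebook.} We use a two-level codebook, as in secret key distillation \cite{DW}. Draw words $x^r(v,k)$, for $v\in\GG^m$ and $k\in\FF_2^{\ell'}$, independently according to $p_X^{\otimes r}$. The \emph{verification} of $(v,k)$ measures $Y$ on each system of $E^r$. It accepts if the joint type of $(x^r(v,k),Y^r)$ is within $\delta$ of $p_{XY}$ in the $1$-norm.

Let $\tau_{VKS^r}$ be the state in which $(V,K)$ is uniform and $S^r$ is in the state $\bigotimes_i\sigma_S^{x_i(V,K)}$. We have $\ell+\ell'\geq r(\kappa+\zeta)$ and $\ell'\geq r(\kappa'+\zeta)$. By the covering lemma, both
\begin{align}
\norm{\tau_{S^r}-\phi_S^{\otimes r}}_1\qquad\text{and}\qquad\norm{\tau_{VC^r}-\tau_V\otimes\phi_C^{\otimes r}}_1
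\end{align}
have expectation $o(1)$. By the law of large numbers, so does the rejection probability on $\tau$. Fix a codebook for which all three quantities are $o(1)$.

By Uhlmann's theorem, Alice has a measurement of $E_0^r$, with outcome $(V,K)$, that produces $\tau$ up to $o(1)$. We call it the \emph{honest measurement}. Under it, the joint state of $V$, the verdict, and $C^r$ is within $o(1)$ of the \emph{ideal state}, in which $V$ is uniform and independent of $C^r$, and the verdict is acceptance.

\emph{Pad.} Since (b) fails, there is a Hermitian operator $O$ on $E$ with $\norm{O}\leq1$, $\Tr(O\varphi_E)=0$, and $\Tr_E(O\varphi_{EC})\neq0$. The measurement $\frac12(1\pm O)$ yields a uniform bit whose two values leave $C$ in distinct states. Apply it to $\ell$ further groups of $N$ copies of $E$, and denote the state systems of these copies by $\tilde S$ and $\tilde C$. As in repetition-code key agreement \cite{Maurer}, let $P\in\FF_2^\ell=\GG^m$ consist of the first bit of each group, and let $\Lambda$ list the sums of that bit with the other bits of its group.

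Then $P$ is uniform and independent of $\Lambda$. Given $\Lambda$, the two values of a bit of $P$ correspond to states of $\tilde C$ whose fidelity decays exponentially in $N$. Choose $N$ so that
\begin{align}
H(P|\tilde C\Lambda)\leq1\,,\label{eq:pad}
\end{align}
and put $L_0=I(\tilde C;\Lambda)$.

\emph{Channel.} The state is $\varphi^{\otimes(r+N\ell)}$. The input is measured to give $(V,K,U,W)$, with $U\in\GG$ and $W\in\GG^m$. The output is $B=(\Lambda,B')$, where $B'$ consists of an independently chosen mode and the following data.
\begin{enumerate}[1)]
\item With probability $1-2\eps$: the offset output (\ref{eq:offset}).
\item With probability $\eps$: the pair $(V,W+P)$.
\item With probability $\eps$: the verdict on $(V,K)$, together with $P$ in case of rejection.
\end{enumerate}

\subsection{Necessity: Two Letters}
Let $A=\xi$ be uniform on $\GG$ and independent of the state. Alice performs the honest measurement on each of two letters, and uses the exchange scheme (\ref{eq:exchange}). Bob recovers $\xi$ when both letters are in mode 1, so $\sR\geq(1-2\eps)^2d\geq0.99d$.

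Write $\mathbf C$ for all the masked systems of the two letters. Then
\begin{align}
\sL=2L_0+I(\mathbf C;\xi B_1'B_2'|\Lambda_1\Lambda_2)\,.
\end{align}
The variable $\xi B_1'B_2'$ consists of $O(r)$ bits. By continuity, passing to the ideal state changes the last term by $o(r)$. In the ideal state, that term is at most $I(P_1P_2;\xi B_1'B_2')$.

If neither letter is in mode 2, the pads do not appear in $B_1'B_2'$. If only the first letter is in mode 2, then $P_1$ appears only in $V''+P_1$, and $V''$ is uniform and independent of $\xi$, the pads, and the remaining data. The case of the second letter is symmetric. Thus only the event that both letters are in mode 2 contributes, and it contributes at most $2\eps^2\ell$. For large $r$, we conclude that
\begin{align}
\big(0.49d,\ L_0+\tfrac32\eps^2\ell\big)\in\cR_2\subseteq\RCl\,.\label{eq:point}
\end{align}

\subsection{Necessity: One Letter}
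Let $\rho$ be a one-letter input with $\sL(\rho)\leq L_0+2\eps^2\ell$. Put $\tilde A=(A,\Lambda)$, and take all deficiencies relative to $\tilde A$. Let $\theta$ be the probability that the verification rejects. By (\ref{eq:pad}),
\begin{align}
\sL(\rho)\geq L_0+I(\tilde C;AB'|\Lambda)\geq L_0+I(P;\tilde AB')-1\,.
\end{align}
In mode 2, we have $H(P|\tilde AB')=H(W|\tilde A,V,W+P)\leq\ell-\Delta(W|V)$. In mode 3, we have $H(P|\tilde AB')\leq(1-\theta)\ell$. Hence $\eps[\Delta(W|V)+\theta\ell]\leq2\eps^2\ell+1$, and for large $r$,
\begin{align}
\Delta(W|V)\leq3\eps\ell\,,\qquad\theta\leq3\eps\,.\label{eq:small}
\end{align}

Let $X^r=x^r(V,K)$, and let $\bar\sigma_{XS}$ be the average over $i$ of the states of $X_iS_i$. It induces the expected joint type of $(X^r,Y^r)$, which is within $\delta+2\theta\leq2\delta$ of $p_{XY}$. By (\ref{eq:rigid}) and convexity,
\begin{align}
I(VK;S^r)\geq\sum_iI(X_i;S_i)\geq r(\kappa-\zeta)\,.
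\end{align}
Since $(V,K)$ is classical,
\begin{align}
H(V|\tilde A)+\ell'\geq H(VK|\tilde A)\geq I(VK;S^r|\tilde A)\geq r(\kappa-\zeta)-I(\tilde A;S^r)\,.
\end{align}
Substituting the values of $\ell$ and $\ell'$ yields
\begin{align}
\Delta(V)\leq2r\zeta+21+I(\tilde A;S^r)\leq\frac{\ell}{50}+21+I(\tilde A;S^r)\,.\label{eq:DV}
\end{align}

Finally, $I(A;B)\leq I(A;\Lambda)+I(\tilde A;B')$. Also $I(A;S^r\tilde S)\geq I(A;\Lambda)+I(\tilde A;S^r)$, because $\Lambda$ is obtained from $\tilde S$ and is independent of $S^r$. Modes 2 and 3 contribute at most $\eps(3\ell+1)$ to $I(\tilde A;B')$. Applying (\ref{eq:off2}), (\ref{eq:small}), and (\ref{eq:DV}) to mode 1, we obtain
\begin{align}
\sR(\rho)\leq I(\tilde A;B')-I(\tilde A;S^r)\leq3\eps\ell+\frac{\ell/50+21+d}{20}+\eps(3\ell+1)\leq0.19d+2\,.
\end{align}
For large $r$, the point (\ref{eq:point}) therefore lies outside $\cR_1$, and the state is not single-letter. \qed

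\section{Proof of Theorem~\ref{th:zero}}\label{app:zero}

\subsection{Achievability Proof}
Both parties know the types. Pair the $j$th letter of type 1 with the $j$th letter of type 2, and use (\ref{eq:exchange}) on each pair, with $V'\in\GG^{m^2}$ and $V''\in\GG^m$. Unpaired letters receive independent uniform inputs. Each pair delivers its symbol $\xi$ with probability $\frac14$, and otherwise Bob declares an erasure. There are $n(p-o(1))$ pairs with high probability, so an erasure code achieves every rate below $pd/4=1$.

Fix the message, the types, and the random choices of the channel. The encoder does not use $C^n$. It thus suffices to show that the bits added to $C$ in the test outputs are jointly uniform given the offset outputs. This is clear for unpaired letters. In a pair, the relevant bits are
\begin{align}
\alpha'\cdot V''\qquad\text{and}\qquad\alpha''\cdot V'+\beta''\cdot V''\,,
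\end{align}
where $\alpha',\alpha''\neq0$. If both letters are tested, these bits are jointly uniform. If only the first is tested, the offset output of the second is independent of $V''$. If only the second is tested, the offset output of the first contains $V''$ and is independent of $V'$. In each case the claim holds, so the leakage is zero.

\subsection{Upper Bound}
Dephasing $E^k$ and $A'^k$ preserves $\phi_S^{\otimes k}$ and the state of $AB^kC^k$, and does not increase $I(A;S^k)$. We may therefore assume that every system but $A$ is classical, and identify $S$ with $\Sigma$. The types are part of both $B^k$ and $\Sigma^k$, and are independent of $C^k$. Hence
\begin{align}
\sR(\rho)=I(A;B^k|T^k)-I(A;\Sigma^k|T^k)\,,\qquad\sL(\rho)=I(C^k;AB^k|T^k)\,.\label{eq:cond}
\end{align}
Take a sequence of $k$-letter inputs with $\sL\to0$ and $\liminf\sR\geq kc_k$. The dimension of $A$ may grow along the sequence. Call a letter active if its type is nonzero.

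Condition on a value of $T^k$ with exactly one active letter, of type $t$, and let $U,V,W,C$ refer to that letter. The conditional leakage tends to zero. For each test $(\alpha,\beta)$ of type $t$, put $F=\alpha\cdot W+\beta\cdot V$. Then
\begin{align}
1-H(F|A)\leq1-H(F|A,C+F)=I(C;A,C+F)\to0\,.
\end{align}
Write $\rho_{WVA}=\sum_{w,v}\kb{w,v}\otimes\rho_A^{w,v}$. By Pinsker's inequality,
\begin{align}
\Big\|\sum_{w,v}(-1)^{\alpha\cdot w+\beta\cdot v}\rho_A^{w,v}\Big\|_1\to0\,.
\end{align}
Let $\pi_W$ be the uniform state. Fourier inversion gives $\norm{\rho_{WA}-\pi_W\otimes\rho_A}_1\to0$ if $t=1$, and $\norm{\rho_{WVA}-\pi_W\otimes\rho_{VA}}_1\to0$ if $t=2$. The continuity bound does not depend on $\dim A$. Thus $\Delta(W)\to0$ if $t=1$, and $\Delta(W|V)\to0$ if $t=2$.

Here $\Delta(V)=I(A;V)$. For $t=1$ use (\ref{eq:off1}), with $m^2$ coordinates and $I(V;W|A)\leq md$. For $t=2$ use (\ref{eq:off2}). In both cases, the mutual information between $A$ and the offset output is at most $I(A;V)+2d/m+o(1)$. The test output contributes at most one bit. The conditional rate in (\ref{eq:cond}) is therefore at most $b+o(1)$, where
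\begin{align}
b=\frac12+\frac dm\,.
\end{align}

With $N$ active letters, the conditional rate is always at most $N(m^2+1)d$. Furthermore, $\Pr(N=1)\leq2kp$ and $\mathbb E[N1_{\{N\geq2\}}]\leq\mathbb E[N(N-1)]\leq4k^2p^2$. Hence $c_k\leq2pb+4kp^2(m^2+1)d$, which is the first inequality in (\ref{eq:ck}).

For the second, take the product of two copies of each input in the sequence. Consider the event that the first block has exactly one active letter, of type 1, and the second has exactly one, of type 2. It has a fixed probability $\gamma>0$, and the conditional rate on it is at most $2b+o(1)$. On this event, replace the conditional state by the exchange scheme with a uniform $A=\xi$. This has conditional rate at least $d/4$ and no leakage. By (\ref{eq:cond}),
\begin{align}
2kc_{2k}\geq2kc_k+\gamma\Big(\frac d4-2b\Big)\,,
\end{align}
and $d/4-2b\geq1$ because $m,d\geq16$. \qed

\section{Proof of Theorem~\ref{th:RE}}\label{app:RE}

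\subsection{Games}
In a \emph{projection game} $G$, questions $(x,y)\sim\mu$ are sent to Alice and Bob. They win if their answers satisfy $b=f(x,y,a)$, where $f$ may take a value $\perp$ that always loses. Let $\omega^*(G)$ be the supremum of the winning probability over finite-dimensional entangled strategies. We use three known results.
\begin{enumerate}[(G1)]
\item \cite[Section 12]{JNVWY} From a Turing machine one can compute a two-player game $G_0$ with rational question probabilities, such that $\omega^*(G_0)\leq\frac12$ if the machine does not halt. If it halts, $G_0$ has a perfect finite-dimensional strategy that is projective, consistent, and commuting. This means that each projector has the same effect on either half of the shared state, and that the two measurements commute for every question pair of positive probability.
\item \cite[Theorem 1]{DSV} There are constants $c,c'>0$ such that $\omega^*(G^{\otimes k})\leq(1-c'(1-\omega^*(G))^c)^{k/2}$ for every projection game $G$.
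\item \cite{Slofstra} There is a binary linear system game with $\omega^*=1$ and no perfect finite-dimensional strategy. Alice receives an equation and Bob one of its variables, so this is a projection game in which Bob answers one bit.
\end{enumerate}

We turn $G_0$ into a projection game $G_1$ by the standard oracularization (cf.\ \cite{JNVWY,DSV}). Draw questions $(x_1,x_2)$ of $G_0$ and a uniform $t\in\{0,1,2\}$. If $t=0$, both players receive $(1,x_1)$ and must give equal answers. Otherwise, Alice receives $(x_1,x_2)$ and must give a pair $(a_1,a_2)$ that wins $G_0$, while Bob receives $(t,x_t)$ and must answer $a_t$. If the machine halts, the strategy in (G1) shows that $\omega^*(G_1)=1$.

Suppose that it does not halt, and take a projective strategy for $G_1$, on a state $\psi$, that loses with probability $\eps$. Denote Alice's measurements by $P_a$ for $t=0$ and by $O_{ab}$ otherwise, with marginals $O_a^1$ and $O_b^2$. Denote Bob's by $Q_a^1$ and $Q_b^2$. In the norm $(\mathbb E_{x_1,x_2}\sum_{a,b}\norm{\cdot}^2)^{1/2}$, consecutive families in the list
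\begin{align}
Q_b^2P_a\psi\,,\qquad Q_b^2Q_a^1\psi\,,\qquad Q_b^2O_a^1\psi\,,\qquad O_{ab}\psi
\end{align}
are at distance at most $\sqrt{6\eps}$. Indeed, each squared distance is twice the probability of disagreement in one of the three tests. The measurements $(P,Q^2)$ form a strategy for $G_0$, which loses with probability at least $\frac12$. Restricting to the losing pairs $(a,b)$ gives $\sqrt{1/2}\leq3\sqrt{6\eps}+\sqrt{3\eps}$, so $\eps\geq1/200$.

By (G2), for each fixed $j$ a fixed number of repetitions of $G_1$ gives a projection game $G$ with
\begin{align}
\omega^*(G)=1\ \text{ if the machine halts,}\qquad\omega^*(G)\leq2^{-j}\ \text{ otherwise.}\label{eq:gap}
\end{align}

\subsection{The Channel of a Projection Game}
Embed Bob's answers in $\FF_2^\ell$. The channel state is Alice's question $X$, and the input is an answer $a$ together with a bit $U$. The channel draws $Y\sim\mu(\cdot|X)$ and a uniform $\Theta\in\FF_2^\ell$. It sets $K=f(X,Y,a)$, or draws $K$ uniformly if this value is $\perp$. With probability $\frac12$ it outputs an erasure symbol, and otherwise it outputs
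\begin{align}
(Y,\Theta,Z)\,,\qquad Z=U+\Theta\cdot K\,.
\end{align}
As in Appendix~\ref{app:zero}, we may assume that every system but $A$ is classical. Since $I(A;Y\Theta)\leq I(A;X)$, every one-letter input satisfies
\begin{align}
\sR(\rho)=\tfrac12I(A;Y\Theta Z)-I(A;X)\leq\tfrac12\big[1-H(Z|AY\Theta)-I(A;X)\big]\leq\tfrac12\,.\label{eq:game}
\end{align}

Suppose that a strategy loses with probability $\eps\leq\frac12$. Let $U$ be uniform, let $a$ be Alice's answer, and let $A$ consist of $U$ and Bob's share $G_B$. Then $I(A;X)=0$. By Fano's inequality, $I(A;Y\Theta Z)\geq I(U;G_BY\Theta Z)\geq1-h_2(\eps)$. Hence $\omega^*(G)=1$ implies $\Rmax=\frac12$.

\subsection{Part 1}
Suppose that $\omega^*(G)\leq2^{-j}$ and $\sR(\rho)>0$. By (\ref{eq:game}), $I(A;X)\leq1$. We show that $K$ is then hard to guess, by an estimate in the spirit of the substate theorem \cite{JRS}.

Restrict $A$ to the support of $\rho_A$. Let $\rho_{a|x}$ be the subnormalized state of $A$ for the answer $a$, given $X=x$. Let $\{D^y_b\}$ be optimal measurements for guessing $K$ from $AY$, set $D^y_\perp=0$, and put
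\begin{align}
M_{x,a}=\sum_y\mu(y|x)D^y_{f(x,y,a)}\,,\qquad w=\sum_{x,a}\mu(x)\Tr(\rho_{a|x}M_{x,a})\,.
\end{align}
Then $0\leq M_{x,a}\leq1$ and $P_g(K|AY)\leq w+2^{-\ell}$.

By semidefinite duality, for each $x$ there is an operator $\Gamma_x$ such that $\Gamma_x\geq M_{x,a}$ for all $a$, and
\begin{align}
\Tr(\rho_A\Gamma_x)=\max\Big\{\sum_a\Tr(\sigma_aM_{x,a}):\ \sigma_a\geq0,\ \sum_a\sigma_a=\rho_A\Big\}\,.
\end{align}
Every such decomposition of $\rho_A$ is produced by a measurement on a fixed purification. The maximizers thus define a strategy for $G$, and $\sum_x\mu(x)\Tr(\rho_A\Gamma_x)\leq2^{-j}$. By operator monotonicity and scalar concavity of the logarithm,
\begin{align}
\log(1+2^j\Gamma_x)\geq\log(1+2^jM_{x,a})\geq jM_{x,a}\,.
\end{align}
For states $\rho,\sigma$ and an operator $\Omega>0$, we have $\Tr(\rho\log\Omega)\leq D(\rho\|\sigma)+\log\Tr(\sigma\Omega)$. This follows by measuring in an eigenbasis of $\Omega$ and applying Jensen's inequality. Use it with $\rho_{XA}$, $\rho_X\otimes\rho_A$, and $\Omega=\sum_x\kb{x}\otimes(1+2^j\Gamma_x)$, to get $jw\leq I(A;X)+1\leq2$.

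Since $U$ is a bit, $P_g(K|AYU)\leq2P_g(K|AY)$. Leftover hashing now gives
\begin{align}
P_g(Z|AY\Theta)\leq P_g(\Theta\cdot K|AYU\Theta)\leq\tfrac12+\sqrt{2/j+2^{-\ell}}\,.
\end{align}
By (\ref{eq:game}),
\begin{align}
\Rmax\leq\tfrac12\log\Big(1+2\sqrt{2/j+2^{-\ell}}\Big)\,.
\end{align}
This is at most $\delta$ if $j$ is large and $\ell\geq j$. Together with (\ref{eq:gap}), it proves part 1.

\subsection{Part 2}
Take the game in (G3) with $\ell=1$, so that $\Rmax=\frac12$. Suppose that $\sR(\rho)=\frac12$ for a finite-dimensional $A$. By (\ref{eq:game}), $I(A;X)=0$ and $H(Z|AY\Theta)=0$. The two values of $\Theta$ give $H(U|AY)=H(U+K|AY)=0$, and hence $H(K|AY)=0$. Thus $f(X,Y,a)\neq\,\perp$ almost surely, and a measurement of $A$ that depends on $Y$ recovers $f(X,Y,a)$ with certainty.

Since $I(A;X)=0$, we have $\sum_a\rho_{a|x}=\rho_A$ for every $x$. Alice can produce these decompositions by measuring a purification of $\rho_A$. This is a perfect finite-dimensional strategy, which contradicts (G3). \qed

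\end{document}
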